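# Market Selection among Many Recursive Investors

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies which investors survive in a complete market when any number of them share Epstein–Zin preferences but disagree about probabilities. With ordered beliefs, at most two survive, and closed-form pairwise comparisons identify all possible outcomes. If the elasticity of intertemporal substitution ψ equals or is close to one, this holds for arbitrary disagreement and aggregate risk, and the survivors are neighbors. If disagreement and aggregate risk are small, the same conclusion holds for every ψ < 1 + 1/γ, where γ > 1 is risk aversion. Above this threshold the market selects extremists: every investor with intermediate beliefs vanishes exponentially along every path. An investor with correct beliefs can then survive against an optimist or a pessimist, yet be driven out by the two together.

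## 1 Introduction

Suppose that many investors trade contingent claims forever. They have the same recursive preferences and hold fixed, conflicting views about the shocks that hit the economy. Whose views remain in the market? With time-separable utility, each investor has a survival index, and only the highest index survives. With recursive utility there is no such index, because an investor's growth depends on who sets prices. Borovička (2020) solves the problem for two types. To our knowledge, no characterization is available for three or more.

We find that log consumption is, up to a bounded error, either concave or convex in the investor's belief, with curvature that grows linearly in time along every path (Theorem 1). When beliefs are ordered, this leaves at most two survivors. They are neighbors in the concave case and come from the two ends of the spectrum in the convex case. We identify all the sets of survivors that occur with positive probability, including in the borderline cases (Theorem 2).

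The results cover two classes of economies. In the first, beliefs and aggregate risk are unrestricted, and the elasticity of intertemporal substitution ψ lies in an interval around one. This class contains the logarithmic robust-control economy, for which the survivors are deterministic and explicit (Corollary 2). In the second, ψ is any number other than 1 + 1/γ, and disagreement and aggregate risk are small. The required smallness does not depend on the number of investors or on their wealth. Large disagreement with ψ far from one is not covered.

The difficulty is that each investor hedges against future changes in the wealth distribution. Portfolios and saving rates therefore have no closed form, and neither does the long-run growth rate of an entrant facing several incumbents. We avoid computing them. All investors face the same prices, so it suffices to compare an investor with a geometric average of others, using an inequality that holds for a whole set of price processes.

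The threshold matters for Friedman's (1953) hypothesis that markets favor correct beliefs. Without aggregate risk, a correct investor survives against any single opponent in the economies we study. If she faces both an optimist and a pessimist, she takes the whole market when ψ < 1 + 1/γ and vanishes when ψ > 1 + 1/γ (Corollary 3). The preference parameters γ = 10 and ψ = 1.5 of Bansal and Yaron (2004) lie in the second region, where two-type models can thus give the wrong answer about who survives.

### 1.1 Related work

Sandroni (2000), Blume and Easley (2006), and Yan (2008) analyze selection with time-separable utility. The closest paper to ours is Borovička (2020), who studies two Epstein–Zin types in continuous time. He shows that survival depends on each type's growth when its wealth is negligible, and he separates this growth into risk-premium, speculative-volatility, and saving channels. Our invasion rates are the discrete-time versions of his boundary drifts. We show that they determine the outcome for any number of types.

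Dindo (2019) allows many investors and gives sufficient conditions for survival in terms of effective discount factors and effective beliefs. He also exhibits Epstein–Zin economies in which disagreement persists or the correct investor vanishes. Our conditions are necessary as well as sufficient, and they involve only primitives. Bottazzi, Dindo, and Giachini (2018) study coexistence under fixed portfolio rules. Anderson (2005) and Colacito, Croce, and Liu (2019) study the dynamics of Pareto weights under risk-sensitive preferences with common beliefs.

Several techniques have precedents. Mutual invasion as a test for coexistence is due to population biology (Chesson and Ellner, 1989), as is the link between the curvature of invasion rates and stabilizing or disruptive selection (Geritz et al., 1998). There the curvature is evaluated against a fixed resident population, while we need it in a fluctuating, forward-looking equilibrium. At unit elasticity we evaluate several entropy penalties at one common model and add them. Mudekereza (2026, Theorem 1 and Corollary 1) uses this comparison and its equality case in static contracting. Here it is iterated over time, and its slack drives selection. The borderline cases use Lamperti's (1960) logarithmic test function, and uniqueness of equilibrium follows the argument for homogeneous utilities going back to Eisenberg (1961).

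*Outline.* Section 2 describes the economy. Section 3 establishes the pathwise comparison, and Section 4 identifies the survivors. Section 5 concludes. All proofs are in Appendix A.

## 2 Setup

Time is discrete. States $s_1,s_2,\dots$ are drawn independently from a full-support distribution $P$ on a finite set $S$. A process is a function on finite histories, and $X_{t+1}(s)$ is its value when the current history is followed by $s$. The aggregate endowment satisfies $Y_0=1$ and $Y_{t+1}=g(s_{t+1})Y_t$, with $g>0$.

There are $n\ge2$ investors. Investor $i$ owns a fraction $e_i>0$ of the endowment and believes that states are i.i.d. with full-support distribution $p_i$. The beliefs are distinct. All investors have Epstein and Zin (1989) preferences with discount factor $\beta\in(0,1)$, risk aversion $\gamma>1$, and elasticity $\psi>0$. Write $\alpha:=1/\gamma$ and $\rho:=1/\psi$. An investor with belief $p$ evaluates a consumption plan $c$ by

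$$
V_t=\big[(1-\beta)c_t^{1-\rho}+\beta\mathcal R_t^{1-\rho}\big]^{\frac1{1-\rho}},\qquad
\mathcal R_t=\Big(\sum_s p(s)V_{t+1}(s)^{1-\gamma}\Big)^{\frac1{1-\gamma}}. \tag{1}
$$

When $\psi=1$, the aggregator is $c_t^{1-\beta}\mathcal R_t^\beta$, and $\log V$ is a multiplier criterion in the sense of Hansen and Sargent (2001).

A positive plan is *admissible* if $\log(c_{t+1}/c_t)$ is bounded and (1) has a solution with $\log(V/c)$ bounded. That solution is unique (Appendix A.1). Let $\pi_t>0$ be the date-0 price of consumption at a history, with $\pi_0=1$. Write $\pi\cdot c$ for the cost of a plan and $\xi_t(s):=\pi_{t+1}(s)/\pi_t$ for one-period prices. An *equilibrium* consists of prices with $\pi\cdot Y<\infty$ and admissible plans that sum to $Y$, such that $c_i$ maximizes $V_0$ among admissible plans costing at most $e_i\,\pi\cdot Y$.

Let $x_{i,t}:=c_{i,t}/Y_t$. Investor $i$ *vanishes* if $x_{i,t}\to0$ and *survives* otherwise. Probabilities and expectations refer to $P$ unless indicated.

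We study economies that satisfy one of two conditions. Here $\operatorname{osc}$ denotes maximum minus minimum over $S$.

**(A)** The elasticity $\psi$ lies in an open interval around $1$ that depends only on $(\beta,\gamma,g,p_1,\dots,p_n)$.

**(B)** The elasticity satisfies $\psi\ne1+1/\gamma$. For a constant $\bar g>0$ with $\beta\bar g^{1-\rho}<1$ and a full-support belief $p_0$, we have $|\log(g/\bar g)|\le\delta$ and $\operatorname{osc}\log(p_i/p_0)\le\delta$ for all $i$. The number $\delta>0$ depends only on $(\beta,\gamma,\psi,\bar g,p_0)$.

The results assert that such an interval and such a $\delta$ exist. In particular, they hold with no restriction on $g$ or on the size of disagreement when $\psi=1$. We take the interval in (A) to lie below $1+1/\gamma$. An economy satisfying (A) or (B) is called *concave* if $\psi<1+1/\gamma$ and *convex* if $\psi>1+1/\gamma$.

## 3 Selection along Every Path

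We begin with individual demand. Let $\chi:=(\psi-\alpha)/(1-\alpha)$. For $\psi\neq1$, let $\kappa:=(1-\alpha)/(1-\psi)$ and

$$
H(f):=\kappa\log\big((1-\beta)^\psi+\beta^\psi e^{f/\kappa}\big).
$$

For $\psi=1$, use the limit $H(f):=\beta f+(\alpha-1)\log(\beta^\beta(1-\beta)^{1-\beta})$. In both cases $H'\in(0,1)$.

**Lemma 1.** *Fix a belief $p$, prices $\pi$, and an admissible plan $c$. The following are equivalent.*

*(a) The plan has finite cost and is optimal among admissible plans that cost no more.*

*(b) At every history,*
$$
\xi_t(s)=\beta p(s)\Big(\frac{c_{t+1}(s)}{c_t}\Big)^{-\rho}\Big(\frac{V_{t+1}(s)}{\mathcal R_t}\Big)^{\rho-\gamma}. \tag{2}
$$

*(c) There is a bounded process $f$ such that*
$$
f_t=\log\sum_s p(s)^\alpha\xi_t(s)^{1-\alpha}e^{H(f_{t+1}(s))}, \tag{3}
$$
$$
\log\frac{c_{t+1}(s)}{c_t}=\psi\log\beta+\alpha\log\frac{p(s)}{\xi_t(s)}+\chi\big[H(f_{t+1}(s))-f_t\big]. \tag{4}
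$$

*Moreover, suppose $\log\xi$ is bounded and $f$ is a bounded solution of (3). Then any positive plan $c$ satisfying (4) is admissible and costs $c_0/(1-H'(f_0))$. Every admissible $c'$ satisfies $V_0(c')/V_0(c)\le(\pi\cdot c')/(\pi\cdot c)$, with equality only if $c'$ is proportional to $c$.*

The process $f$ summarizes perceived investment opportunities, and $H'(f_t)$ is the saving rate. The dependence of $f_{t+1}(s)$ on $s$ generates hedging demand.

**Proposition 1.** *Under (A) or (B), there is a unique equilibrium.*

Say that $p_k$ is an *average* of the other beliefs, with weights $\mu$, if $p_k\propto\prod_{j\ne k}p_j^{\mu_j}$ for a probability vector $\mu$.

**Theorem 1.** *Suppose $p_k$ is an average of the other beliefs with weights $\mu$. There are constants $a>0$ and $C$ such that, at every history,*
$$
\log x_{k,t}-\sum_{j\ne k}\mu_j\log x_{j,t}\quad
\begin{cases}\ \ge\ at-C & \text{in a concave economy,}\\[2pt] \ \le\ -at+C & \text{in a convex economy.}\end{cases} \tag{5}
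$$

Theorem 1 does not involve the true distribution. Since shares are at most one, it has an immediate consequence.

**Corollary 1.** *Under the hypothesis of Theorem 1, there are $a>0$ and $C$ with the following properties at every history. In a convex economy, $x_{k,t}\le Ce^{-at}$. In a concave economy, $x_{j,t}\le Ce^{-at}$ for at least one $j$ with $\mu_j>0$.*

For intuition about the threshold, consider a small investor who faces fair prices and no aggregate risk. Let her log-likelihood error have small variance $\sigma^2$. To second order, her bets reduce her expected log return by $\alpha^2\sigma^2/2$. She also expects to profit from them, which raises her log saving rate by $(\psi-1)\alpha\sigma^2/2$. The net effect is $\alpha(\psi-1-\alpha)\sigma^2/2$. When $\psi>1+1/\gamma$, she saves more than her mistake costs her, whichever way she is wrong. Theorem 1 shows that this curvature persists when prices move with the wealth distribution.

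## 4 Survival

We now assume that beliefs are *ordered*:
$$
p_i=p_{\theta_i},\qquad p_\theta\propto p\,e^{\theta h},\qquad \theta_1<\dots<\theta_n,
$$
for some full-support $p$ and nonconstant $h:S\to\mathbb R$. This is the finite-state version of disagreement about a drift. With two states, beliefs are always ordered. The truth need not belong to the family.

Let $\tilde p_j\propto p_jg^{1-\gamma}$ be investor $j$'s risk-adjusted belief. Define
$$
\ell_{ij}(s):=\alpha\log\frac{p_i(s)}{p_j(s)}-\chi\log\sum_{s'}\tilde p_j(s')\Big(\frac{p_i(s')}{p_j(s')}\Big)^{\alpha},\qquad
\Lambda_{ij}:=\sum_sP(s)\ell_{ij}(s). \tag{6}
$$
We call $\Lambda_{ij}$ the *invasion rate* of $i$ against $j$. The next result explains the name.

**Lemma 2.** *There are $C$ and $\eta>0$ such that, for all $i$, $j$, $s$ and every history,*
$$
\Big|\log\frac{x_{i,t+1}(s)}{x_{i,t}}-\ell_{ij}(s)\Big|\le C(1-x_{j,t})^\eta .
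$$
*As a function of $\theta_i\in[\theta_1,\theta_n]$, the rate $\Lambda_{ij}$ vanishes at $\theta_j$. It is strictly concave in a concave economy and strictly convex in a convex economy.*

The *contenders* are all investors in a concave economy, and investors $1$ and $n$ in a convex economy. Two contenders are *neighbors* if no contender lies between them. A set of investors is *stable* if it is either

- a contender $\{j\}$ with $\Lambda_{ij}<0$ for each neighbor $i$, or
- a pair of neighbors $\{i,j\}$ with $\Lambda_{ij}\ge0$ and $\Lambda_{ji}\ge0$.

**Theorem 2.** *Suppose beliefs are ordered and (A) or (B) holds. Almost surely, the set $\mathcal S$ of survivors is stable, and every stable set equals $\mathcal S$ with positive probability. If two investors survive, each has $\limsup_t x_{i,t}=1$ almost surely. If both of their invasion rates are positive, there are $C$ and $\zeta>0$ such that, for all $y>0$,*
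$$
\limsup_{t\to\infty}\ P\big(\mathcal S=\{i,j\},\ |\log(x_{i,t}/x_{j,t})|>y\big)\le Ce^{-\zeta y}.
$$

The possible outcomes thus depend on the signs of at most $2(n-1)$ explicit numbers, and not on initial wealth. The last claim says that, when both rates are positive, the two survivors hold comparable shares at a typical late date.

### 4.1 Unit elasticity

Let $\tilde p_\theta\propto p_\theta g^{1-\gamma}$, and measure its accuracy by $L(\theta):=\sum_sP(s)\log\tilde p_\theta(s)$. The function $L$ is strictly concave and has a maximizer $\theta^*$.

**Corollary 2.** *Let $\psi=1$. If $\theta^*\le\theta_1$, only investor $1$ survives. If $\theta^*\ge\theta_n$, only investor $n$ survives. Otherwise, only the two investors $k$ and $k+1$ with $\theta_k\le\theta^*<\theta_{k+1}$ can survive. If $i$ is one of them and $j$ is the other, $i$ survives if and only if*
$$
L\big(\alpha\theta_i+(1-\alpha)\theta_j\big)\ge L(\theta_j).
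$$
*All statements hold almost surely.*

For example, take a fair coin and no aggregate risk, and let $\theta_i$ be investor $i$'s log odds of heads. Suppose that everyone errs and that both signs occur. The mildest optimist and the mildest pessimist both survive exactly when their errors differ in size by a factor of at most $2\gamma-1$. Otherwise the more accurate of the two survives alone. All other investors are irrelevant to the outcome.

### 4.2 The fate of correct beliefs

**Corollary 3.** *Suppose (B) holds, $g$ is constant, and $p_k=P$ for some $1<k<n$.*

1. *In an economy consisting of $k$ and any one other investor, $k$ survives almost surely.*
2. *If $\psi<1+1/\gamma$, then $k$ is almost surely the only survivor of the full economy.*
3. *If $\psi>1+1/\gamma$, then $k$ vanishes exponentially along every path, and almost surely $\mathcal S=\{1,n\}$.*

A single opponent who comes to dominate the market distorts prices, and the correct investor profits from the distortion. Two opponents on opposite sides keep betting against each other. Above the threshold, the saving induced by those bets lets them outgrow everyone in between.

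## 5 Conclusion

We characterize survival among any number of Epstein–Zin investors with ordered beliefs in two classes of economies. A pathwise comparison reduces the problem to contests between pairs, and closed-form invasion rates decide those contests. When shocks and disagreement are small, the sign of $\psi-1-1/\gamma$ determines whether the market favors moderate or extreme beliefs.

Some cases remain open. We do not treat large disagreement with $\psi$ far from one, the critical value $\psi=1+1/\gamma$, or $\gamma\le1$. The bound $\delta$ depends on $\beta$, so our results under (B) do not by themselves pass to a continuous-time limit. For unordered beliefs, Theorem 1 restricts who can survive but does not give a full classification.

## A Appendix: Proofs

Throughout, $a>0$ and $C<\infty$ are constants that do not depend on the history and may change from line to line. The supremum norm over histories and states is $\|\cdot\|$.

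### A.1 Two contractions

Write $d_t(s):=\log(c_{t+1}(s)/c_t)$ and $v:=\log(V/c)$. Equation (1) becomes
$$
v_t=B\Big(\frac1{1-\gamma}\log\sum_sp(s)e^{(1-\gamma)(d_t(s)+v_{t+1}(s))}\Big),\qquad
B(y):=\frac{\log(1-\beta+\beta e^{(1-\rho)y})}{1-\rho},
$$
with $B(y)=\beta y$ if $\rho=1$. Both $B'$ and $H'$ are continuous with values in $(0,1)$. On bounded sets, this recursion and (3) are therefore $\lambda$-contractions in their continuation values, for some $\lambda<1$. They are also Lipschitz in their data $\omega$, which are $d$ and $\log\xi$, respectively.

By iteration, two bounded solutions $X,X'$ of either recursion, with bounded data $\omega,\omega'$, satisfy
$$
|X_t-X'_t|\le C\sum_{l\ge0}\lambda^l\max|\omega_{t+l}-\omega'_{t+l}|. \tag{7}
$$
The maximum is over states and over continuations of length $l$ of the current history. Thus bounded solutions are unique, and history-independent data give constant solutions. On uniformly bounded families, the solution is continuous in the data for the product topology.

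### A.2 Proofs for Section 3

**Proof of Lemma 1.** We first solve a one-period problem. Given $\phi_{t+1}(\cdot)>0$, maximize the right side of (1), with $V_{t+1}=\phi_{t+1}W_{t+1}$, subject to $c_t+\sum_s\xi_t(s)W_{t+1}(s)\le W_t$. Put $e^{f_t}:=\sum_sp^\alpha\xi_t^{1-\alpha}\phi_{t+1}^{\alpha-1}$.

The problem consists of two nested CES maximizations. The unique best way to invest savings $\sigma$ is
$$
W_{t+1}=\sigma\,(p/\xi_t)^\alpha\phi_{t+1}^{\alpha-1}e^{-f_t},
$$
which yields $\mathcal R_t=\sigma e^{f_t/(\alpha-1)}$. Optimizing over $\sigma$ gives the value $\phi_tW_t$, where $\phi_t^{\alpha-1}=e^{H(f_t)}$, and the unique choices
$$
\frac{c_t}{W_t}=(1-\beta)^\psi\phi_t^{1-\psi},\qquad
\frac\sigma{W_t}=\beta^\psi\Big(\frac{e^{f_t/(\alpha-1)}}{\phi_t}\Big)^{\psi-1}=H'(f_t).
$$
Applying these formulas at consecutive dates gives (3) and (4).

We next prove the final claims. Given a bounded solution $f$, define $\phi$ by $\phi^{\alpha-1}=e^{H(f)}$, and make the optimal one-period choice at every history. The resulting plan satisfies (4), and $V=\phi W$ solves (1) with $\log(V/c)$ bounded. Saving rates are at most some $\lambda<1$, so date-$T$ wealth has date-0 value at most $\lambda^TW_0$. The plan therefore costs $W_0=c_0/(1-H'(f_0))$.

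Let $c'$ be admissible with finite cost and utility $V'$, and put $W':=V'/\phi$. The one-period problem gives $W'_t\le c'_t+\sum_s\xi_tW'_{t+1}$, with equality only for an optimal choice. Since $W'\le Cc'$, the date-0 value of $W'_T$ tends to zero. Iterating gives $V'_0/\phi_0\le\pi\cdot c'$. Equality requires an optimal choice at every history, so that $c'$ is proportional to $c$.

In (c), equation (4) makes $\log\xi$ bounded, so (c) implies (a). Changing a plan at finitely many histories preserves admissibility. Hence (a) implies the first-order conditions, which are (2).

Finally, assume (b), so that $\log\xi$ is bounded. Put $\phi:=(1-\beta)(V/c)^\rho$ and $W:=V/\phi$. By (2), the one-period objective has gradient $\phi_t(1,\xi_t)$ at $(c_t,W_{t+1})$. The objective is concave and homogeneous of degree one. Hence $W_t=c_t+\sum_s\xi_tW_{t+1}$, the choice is optimal, and its value is $\phi_tW_t$. This gives (3) and (4), with $f$ bounded because $\log\phi$ and $\log\xi$ are. ∎

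**Proof of Proposition 1.** *Uniqueness.* Let $(\pi,c)$ and $(\pi',c')$ be equilibria, and put $u_i:=V_{i,0}(c'_i)/V_{i,0}(c_i)$. Budgets bind by homogeneity, so Lemma 1 gives
$$
\sum_ie_iu_i\le\sum_i\frac{\pi\cdot c'_i}{\pi\cdot Y}=1.
$$
Symmetrically, $\sum_ie_i/u_i\le1$. Since $u+1/u\ge2$, every $u_i$ equals one and every inequality used is an equality. Thus $c'_i$ is proportional to $c_i$ and has the same utility, so $c'_i=c_i$. Prices agree by (2).

*A reduction.* Suppose $\log\xi$ is bounded and each investor has a bounded solution $f_i$ of (3). Let $d_i$ be the right side of (4). Define candidate shares, normalized to sum to one at each history, by
$$
x_{i,0}\propto e_i\big(1-H'(f_{i,0})\big),\qquad x_{i,t+1}(s)\propto x_{i,t}e^{d_{i,t}(s)}.
$$
It suffices to find prices such that
$$
\sum_ix_{i,t}e^{d_{i,t}(s)}=g(s)\quad\text{at every history and state.} \tag{8}
$$
Indeed, the plans $x_iY$ then have log growth $d_i$. By Lemma 1 they are optimal and their costs are proportional to $e_i$. These costs sum to $\pi\cdot Y$.

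*Existence under (A).* Write $\xi_t=\beta e^{r_t}m_t/g$, where $|r_t|\le1$ and $m_t$ is a positive probability vector. When $\psi=1$, the solution of (3) for investor $i$ differs by a constant from the bounded process $F_i$ determined by the requirement that
$$
q_{i,t}(s):=\tilde p_i(s)^\alpha m_t(s)^{1-\alpha}\exp\big\{(1-\alpha)r_t+\beta F_{i,t+1}(s)-F_{i,t}\big\} \tag{9}
$$
sum to one over $s$. Here $\tilde p_i\propto p_ig^{1-\gamma}$. Her consumption growth is then $ge^{-r_t}q_{i,t}/m_t$.

The sum $\sum_s\tilde p_i^\alpha m_t^{1-\alpha}$ lies between $\min_s\tilde p_i(s)^\alpha$ and $1$. Hence $\|F_i\|\le C$ and $q_{i,t}\ge am_t^{1-\alpha}$, with constants independent of $(r,m)$. Choose a positive $\underline m\le\min_{i,s}\tilde p_i(s)$ such that $a\underline m^{1-\alpha}\ge2\underline m$. Let $\mathcal Z$ be the set of processes $(r,m)$ with $|r|\le1$ and $m\ge\underline m$. It is nonempty, convex, and compact in the product topology, and $q_i\ge2\underline m$ on it.

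As $\psi\to1$, we have $\chi\to1$, and $H$ converges locally uniformly to its unit-elasticity form. The operator in (3) therefore maps a ball of radius $o(1)$ around the unit-elasticity solution into itself, and it is a contraction there. For $\psi$ near one, (3) thus has a bounded solution throughout $\mathcal Z$, and
$$
e^{d_{i,t}}=g\,e^{-r_t}\,\frac{q_{i,t}}{m_t}\,e^{\varepsilon_{i,t}},\qquad \|\varepsilon_i\|\to0\ \text{ uniformly on }\mathcal Z\text{ as }\psi\to1. \tag{10}
$$
The $q_i$ continue to be defined by (9).

Define a number $\hat r_t$ and a probability vector $\hat m_t$ by $e^{\hat r_t}\hat m_t=\sum_ix_{i,t}q_{i,t}e^{\varepsilon_{i,t}}$. If every $\|\varepsilon_i\|\le\frac12\log2$, then $(\hat r,\hat m)\in\mathcal Z$. This self-map is continuous by (7), so it has a fixed point by the Schauder–Tychonoff theorem. At a fixed point, (8) holds.

*Existence under (B).* Write beliefs as $p_0e^{\vartheta-A(\vartheta)}$, where $\sum_s\vartheta(s)=0$ and $A(\vartheta):=\log\sum_sp_0e^{\vartheta}$. Write $z:=\log\xi$. At the benchmark, $\vartheta=0$, $d=\log\bar g$, and $\xi=\beta\bar g^{-\rho}p_0$. The benchmark plan is admissible because $\beta\bar g^{1-\rho}<1$. By Lemma 1, both recursions have constant solutions there.

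Both recursions are smooth maps on spaces of bounded processes, and their derivatives in the unknown have norm less than one. Near the benchmark, the implicit function theorem therefore gives smooth solutions $v(d)$, for belief $p_0$, and $f(z,\vartheta)$. Let $\Xi(d)$ be the log prices defined by (2) for belief $p_0$, and let $G(z,\vartheta)$ be the log growth defined by (4). These maps are smooth, and Lemma 1 gives $G(\Xi(d),0)=d$.

Given $d$ near $\log\bar g$, use the log prices $\Xi(d)$. Then $d_i=G(\Xi(d),\vartheta_i)$ satisfies $\|d_i-d\|\le C_0\delta$, where $C_0$ depends only on the benchmark and on preferences. Put
$$
\hat d_t(s):=\log g(s)-\log\sum_ix_{i,t}e^{d_{i,t}(s)-d_t(s)}.
$$
For small $\delta$, the map $d\mapsto\hat d$ sends the ball $\|d-\log\bar g\|\le(1+C_0)\delta$ into itself. By (7), it is continuous in the product topology. A Schauder–Tychonoff fixed point satisfies (8). Equilibrium log prices are within $C\delta$ of the benchmark, with $C$ independent of $n$ and of the $e_i$. ∎

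The next lemma shows that hedging cannot permanently offset disagreement.

**Lemma 3.** *In the construction for (A), there are $K$ and $a>0$, uniform over $\mathcal Z$, with the following property. For all $i\ne j$, every history has a continuation of length less than $K$ at whose end $\max_s|q_i(s)-q_j(s)|\ge a$.*

**Proof.** Let $u:=\log(\tilde p_i/\tilde p_j)$, which is nonconstant, and let $E:=F_i-F_j$. By (9),
$$
\log(q_{i,t}/q_{j,t})(s)=\alpha u(s)+\beta E_{t+1}(s)-E_t.
$$
Sum these terms with weights $1,\beta,\dots,\beta^{K-1}$ along the continuation $s,s,\dots,s$. The result is
$$
\alpha u(s)\frac{1-\beta^K}{1-\beta}+\beta^KE_{t+K}-E_t.
$$
The sums for a maximizer and a minimizer of $u$ differ by at least $\alpha\operatorname{osc}u-2\beta^K\|E\|$. For large $K$, this exceeds $\frac\alpha2\operatorname{osc}u$. One of the $2K$ terms is therefore bounded away from zero. Since $q_i,q_j\ge\underline m$, the claim follows. ∎

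**Proof of Theorem 1.** *Condition (A).* The weights representing $p_k$ form a polytope, and (5) is linear in $\mu$. It suffices to treat the finitely many vertices. Each has at least two positive coordinates, because beliefs are distinct.

Write $\log\tilde p_k=\sum_j\mu_j\log\tilde p_j+\nu$ for a constant $\nu$, and define the bounded process
$$
\Delta:=\sum_j\mu_jF_j-F_k+\frac{\alpha\nu}{1-\beta}.
$$
Prices cancel in (9), leaving
$$
\sum_j\mu_j\log q_{j,t}(s)=\log q_{k,t}(s)+\beta\Delta_{t+1}(s)-\Delta_t. \tag{11}
$$
Define
$$
I_t:=-\log\sum_s\prod_jq_{j,t}(s)^{\mu_j}=\min_q\sum_j\mu_jD_{\mathrm{KL}}(q\,\|\,q_{j,t})\ \ge0,
$$
where the minimum is over probability vectors. Exponentiate (11), sum over $s$, and apply Jensen's inequality. This gives
$$
\Delta_t=I_t+\log\sum_sq_{k,t}(s)e^{\beta\Delta_{t+1}(s)}\ \ge\ I_t+\beta\sum_sq_{k,t}(s)\Delta_{t+1}(s).
$$
Since $\Delta$ is bounded, iteration shows that $\Delta_t$ is at least the expectation of $\sum_l\beta^lI_{t+l}$ under the transition probabilities $q_k$.

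Apply Lemma 3 to two investors with positive weight. By Pinsker's inequality, $I\ge a$ at some history fewer than $K$ periods ahead. That history has $q_k$-probability at least $\underline m^K$. Hence $\Delta_t\ge a_0>0$ at every history, uniformly over $\mathcal Z$.

Summing (11) along any path gives
$$
\sum_{t<T}\Big(\log q_{k,t}-\sum_j\mu_j\log q_{j,t}\Big)(s_{t+1})=(1-\beta)\sum_{t<T}\Delta_t+\beta(\Delta_0-\Delta_T)\ \ge\ (1-\beta)a_0T-C.
$$
By (10), the left side of (5) at date $T$ differs from this sum by at most $C+2T\max_i\|\varepsilon_i\|$. This proves (5) for $\psi$ close enough to one.

*Condition (B).* Define
$$
\Phi_t(z,\vartheta):=-\alpha A(\vartheta)+\chi\big[H(f_t(z,\vartheta))-f_t(z,\vartheta)\big].
$$
Sum (4) along a path and shift the index in the terms $H(f_{t+1})$. We obtain
$$
\log x_{i,T}=\sum_{t<T}\big[\alpha\vartheta_i(s_{t+1})+\Phi_t(z,\vartheta_i)\big]+J_T+O(1), \tag{12}
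$$
where $J_T$ does not depend on $i$.

At benchmark prices, $f$ is constant, and (3) gives
$$
f-H(f)=A(\alpha\vartheta)-\alpha A(\vartheta)+\text{const}. \tag{13}
$$
At those prices, therefore, $\Phi_t=\alpha(\chi-1)A(\vartheta)-\chi A(\alpha\vartheta)+\text{const}$. Its second derivative at $\vartheta=0$ in a direction $h$ is
$$
\big[\alpha(\chi-1)-\chi\alpha^2\big]\operatorname{Var}_{p_0}h=\alpha(\psi-1-\alpha)\operatorname{Var}_{p_0}h.
$$
This quadratic form is definite on $\{h:\sum_sh(s)=0\}$.

The map $\Phi$ is smooth into the space of bounded processes. For small $\delta$, the Hessian of $\Phi_t(z,\cdot)$ at equilibrium prices thus has the same sign. It is bounded away from zero, uniformly over histories and over the convex set $\{\operatorname{osc}\vartheta\le\delta\}$. Since $\vartheta_k=\sum_j\mu_j\vartheta_j$, the linear terms and $J_T$ in (12) cancel from (5). Each remaining summand has the required sign and has size at least $a\sum_j\mu_j\|\vartheta_j-\vartheta_k\|^2>0$. ∎

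**Proof of Corollary 1.** In a convex economy, use $\log x_{j,t}\le0$ in (5). In a concave economy, use $\log x_{k,t}\le0$ and bound the weighted average below by its smallest term. ∎

### A.3 Proofs for Section 4

**Proof of Lemma 2.** Suppose first that $j$ consumes the aggregate endowment. This plan is admissible, with a constant value $\bar v_j$ of $v$, provided that
$$
b_j:=\beta\Big(\sum_sp_jg^{1-\gamma}\Big)^{\frac{1-\rho}{1-\gamma}}<1.
$$
This holds under (A) and (B). By (2), the supporting prices are $\xi^j=b_j\tilde p_j/g$. They lie in $\mathcal Z$ under (A) and near the benchmark under (B).

At these prices, each investor $i$ has a constant solution $f_{ij}$ of (3), with
$$
f_{ij}-H(f_{ij})=\log\sum_sp_i^\alpha(\xi^j)^{1-\alpha}.
$$
Note that $p_j^\alpha(\xi^j)^{1-\alpha}\propto\tilde p_j$ and that $j$'s log growth is $\log g$. Subtracting (4) for $j$ from (4) for $i$ shows that $i$'s log growth is $\log g+\ell_{ij}$.

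Now return to the equilibrium and put $u_t:=1-x_{j,t}$. Log shares have increments bounded by some $\Gamma$, so $u_{t+l}\le e^{\Gamma l}u_t$ along every continuation. It follows that $|d_{j,t}-\log g|\le Cu_t$. Choose $\eta\in(0,1]$ with $\lambda e^{\Gamma\eta}<1$.

Since $u\le u^\eta$, inequality (7) gives $|v_{j,t}-\bar v_j|\le Cu_t^\eta$ at every history. Equation (2) then gives $|\log\xi_t-\log\xi^j|\le Cu_t^\eta$. A second application of (7) gives $|f_{i,t}-f_{ij}|\le Cu_t^\eta$. The first claim follows from (4).

Clearly $\Lambda_{jj}=0$. The second derivative of $\Lambda_{ij}$ in $\theta_i=\theta$ is
$$
\alpha(\chi-1)\operatorname{Var}_{p_\theta}h-\chi\alpha^2\operatorname{Var}_{\hat p}h,\qquad \hat p\propto\tilde p_j(p_\theta/p_j)^\alpha.
$$
Under (A), it is negative on $[\theta_1,\theta_n]$ because $\chi$ is close to one. Under (B), both variances equal $(1+O(\delta))\operatorname{Var}_{p_0}h$, so it has the sign of $\psi-1-\alpha$. ∎

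**Lemma 4.** *For all $i\ne j$, there are $K$ and $a>0$ such that every history has a continuation of length $K$ along which $\log(x_i/x_j)$ rises by at least $a$.*

**Proof.** Under (A), take the expectation of the sum of $\log(q_i/q_j)$ over the next $K$ periods, using the transition probabilities $q_i$. It equals the expected sum of the divergences $D_{\mathrm{KL}}(q_i\|q_j)$. By Lemma 3 and $q_i\ge\underline m$, it is bounded below by a positive constant, uniformly over $\mathcal Z$. Some continuation attains at least this expectation. By (10), the claim follows for $\psi$ near one.

Under (B), equations (4) and (13) show that the derivative of $G_t(s)$ in $\vartheta$, at the benchmark and in direction $h$, is $\alpha(h(s)-\sum_{s'}p_0(s')h(s'))$. If $s$ maximizes $h$, this is at least $\alpha\,(\min p_0)\operatorname{osc}h$. By smoothness, half of this bound holds at every history throughout a neighborhood of the benchmark. Take $h=\vartheta_i-\vartheta_j$ and integrate from $\vartheta_j$ to $\vartheta_i$. The claim follows with $K=1$. ∎

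**Proof of Theorem 2.** Relabel the contenders $1,\dots,N$ in order, and put $D_j:=\log(x_{j+1}/x_j)$ for $j<N$. These processes have increments bounded by some $\Gamma$.

*Step 1: comparisons at every history.* There are $a>0$ and $C$, with $a$ fixed for the rest of the proof, such that:

- (i) if $D_{j,t}\le at$, then $x_{k,t}\le Ce^{-at}x_{j+1,t}$ for all contenders $k>j+1$;
- (ii) if $D_{j,t}\ge-at$, then $x_{k,t}\le Ce^{-at}x_{j,t}$ for all contenders $k<j$;
- (iii) every investor who is not a contender has share at most $Ce^{-at}$.

In a convex economy, (i) and (ii) are vacuous, and (iii) is Corollary 1. In a concave economy, (iii) is vacuous. For (i), write $\theta_{j+1}=\mu\theta_j+(1-\mu)\theta_k$. Theorem 1 gives
$$
(1-\mu)\log(x_{k,t}/x_{j+1,t})\le\mu D_{j,t}-a't+C
$$
for some $a'>0$, and any $a\le a'$ works. The proof of (ii) is symmetric.

*Step 2: divergence or oscillation.* Almost surely, $D_j$ tends to $+\infty$, tends to $-\infty$, or *oscillates*, meaning that $\limsup D_j=+\infty$ and $\liminf D_j=-\infty$.

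If $|D_j|\to\infty$, bounded increments fix its sign eventually. Otherwise $D_j$ returns to some bounded interval infinitely often. At each return, Lemma 4 and the full support of $P$ bound from below the conditional probability of later exceeding any given level. By Lévy's zero–one law, the level is exceeded after every date. The same holds for negative levels.

*Step 3: escape.* Let $i$ and $j$ be neighbors with $\Lambda_{ij}<0$, and put $D:=\log(x_i/x_j)$. We claim that there are $R$ and $t_0$ with the following property. Whenever $t\ge t_0$ and $D_t\le-2R$, the conditional probability that $D$ stays at or below $-R$ forever is at least $3/4$.

Choose $\zeta>0$ with $\mathbb Ee^{\zeta\ell_{ij}}<1$. If $-at\le D_t\le-R$, Step 1 gives $1-x_{j,t}\le e^{-R}+Ce^{-at}$. For large $R$ and $t$, Lemma 2 then gives $\mathbb E_te^{\zeta D_{t+1}}\le e^{\zeta D_t}$. If instead $D_t<-at$, then $\mathbb E_te^{\zeta D_{t+1}}\le e^{\zeta\Gamma}e^{-\zeta at}$.

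Hence, for a large constant $C'$, the process $e^{\zeta D_t}+C'e^{-\zeta at}$, stopped when $D$ first exceeds $-R$, is a nonnegative supermartingale. The probability of stopping is at most $e^{-\zeta R}+C'e^{\zeta R-\zeta at}$. This is below $1/4$ if we choose first $R$ and then $t_0$ large.

It follows that $D$ almost surely does not oscillate. On the event that it does, the conditional probability of $\{\limsup D\le-R\}$ is at least $3/4$ infinitely often. Lévy's zero–one law then gives $\limsup D\le-R$, a contradiction.

*Step 4: a sole survivor resists invasion.* Suppose $P(x_j\to1)>0$. On this event, Lemma 2 and the strong law of large numbers give $t^{-1}\log x_{i,t}\to\Lambda_{ij}$ for every $i$. Thus $\Lambda_{ij}\le0$. We show that the inequality is strict for $i\ne j$.

Suppose $\Lambda_{ij}=0$. A strictly concave or strictly convex function has at most two zeros, so $\Lambda_{kj}<0$ for all $k\notin\{i,j\}$. For some $b>0$, those investors eventually satisfy $x_{k,t}\le e^{-bt}$ on our event.

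Put $X:=-\log x_i$, and note that $X_t\le C(1+t)$. At any date at which the preceding bounds hold, Lemma 2 therefore gives
$$
X_{t+1}-X_t=-\ell_{ij}(s_{t+1})+O(e^{-b'X_t})
$$
for some $b'>0$. The variable $\ell_{ij}$ has mean zero and is nonconstant. Taylor's formula gives
$$
\mathbb E_t\log X_{t+1}-\log X_t=-\frac{\mathbb E\ell_{ij}^2}{2X_t^2}+O(X_t^{-3}),
$$
which is negative once $X_t\ge R$, for a large $R\ge1+\Gamma$.

Start at any deterministic date at which $X\ge R$, and stop when $X<R$ or one of the bounds $x_{k,t}\le e^{-bt}$ fails. The stopped process $\log X$ is a nonnegative supermartingale, so almost surely it does not tend to infinity. But on $\{x_j\to1\}$ we have $X\to\infty$, and for some starting date the process never stops. A countable union over starting dates gives $P(x_j\to1)=0$, a contradiction.

*Step 5: the survivors are stable.* Suppose no $D_j$ oscillates. Let $j$ be the smallest index with $D_j\to-\infty$, or let $j=N$ if there is none. Contenders below $j$ vanish because their ratios to $x_j$ tend to zero. If $j<N$, so does contender $j+1$, and the higher contenders vanish by Step 1(i). With Step 1(iii), we obtain $x_j\to1$. By Step 4, $\{j\}$ is stable.

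Suppose instead that some $D_j$ oscillates. By Step 3, $\Lambda_{j,j+1}\ge0$ and $\Lambda_{j+1,j}\ge0$, so $\{j,j+1\}$ is stable. If $j+1<N$, the economy is concave. The invasion rate against $j+1$ is nonnegative at $\theta_j$ and zero at $\theta_{j+1}$, so strict concavity gives $\Lambda_{j+2,j+1}<0$. By Step 3, $D_{j+1}$ does not oscillate.

At the infinitely many dates with $D_{j,t}\le0$, Step 1(i) gives $D_{j+1,t}\le C-at$. Hence $D_{j+1}\to-\infty$, and Step 1(i) shows that all contenders above $j+1$ vanish. Symmetrically, those below $j$ vanish. Thus $x_j+x_{j+1}\to1$, and oscillation gives both investors limit superior one.

*Step 6: every stable set occurs.* By Lemma 4 and bounded increments, for each level $y$ there are arbitrarily late histories with $|D_{j,t}-y|\le\Gamma$. Every finite history has positive probability. Below, we omit any ratio $D_k$ whose index is out of range.

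Let $\{j,j+1\}$ be stable. As in Step 5, $\Lambda_{j+2,j+1}<0$ and $\Lambda_{j-1,j}<0$. Take a late history with $|D_{j,t}|\le\Gamma$. Step 1 gives $D_{j+1,t}\le C-at$ and $D_{j-1,t}\ge at-C$. By Step 3, with conditional probability at least $1/2$, the first ratio stays below $-R$ and the second stays above $R$ forever. On this event, Steps 1 and 2 show that only $j$ and $j+1$ can survive. Neither singleton is stable, so both survive by Step 5.

Let $\{j\}$ be stable, with $j<N$. Take a late history with $-2R-2\Gamma\le D_{j,t}\le-2R$. Step 1(ii) gives $D_{j-1,t}\ge at-C$. Applying Step 3 to both neighbors shows in the same way that $x_j\to1$ with positive probability. The case $j=N$ is symmetric.

*Step 7: the tail bound.* Let $i$ and $j$ be neighbors with positive invasion rates, and put $D:=\log(x_i/x_j)$. Choose $\zeta>0$ with $\mathbb Ee^{-\zeta\ell_{ij}}<1$ and $\mathbb Ee^{-\zeta\ell_{ji}}<1$. By Lemma 2, there are $u_0>0$, $\lambda<1$, and $C$ such that
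$$
\mathbb E_te^{\zeta|D_{t+1}|}\le\lambda e^{\zeta|D_t|}+C\qquad\text{whenever }x_{i,t}+x_{j,t}\ge1-u_0.
$$
Let $\Omega_{t_0,t}$ be the event that this condition holds at all dates in $[t_0,t)$. Iterating gives
$$
\limsup_t\mathbb E\big[e^{\zeta|D_t|}\mathbf 1_{\Omega_{t_0,t}}\big]\le C/(1-\lambda)
$$
for every $t_0$. On $\{\mathcal S=\{i,j\}\}$, the condition holds from some date on. Apply Markov's inequality and let $t_0\to\infty$. ∎

**Proof of Corollary 2.** When $\psi=1$, we have $\chi=1$, and (6) gives
$$
\Lambda_{ij}=L\big(\alpha\theta_i+(1-\alpha)\theta_j\big)-L(\theta_j).
$$
If $\theta_i\ne\theta_j$ and $\theta_i$ lies weakly between $\theta^*$ and $\theta_j$, then $\Lambda_{ij}>0>\Lambda_{ji}$. If $\theta^*\le\theta_1$ or $\theta^*\ge\theta_n$, the only stable set is therefore the nearest investor.

Otherwise, every stable set is contained in $\{k,k+1\}$, and the outer neighbors of this pair have negative rates against it. Strict concavity of $L$ gives $\Lambda_{k,k+1}+\Lambda_{k+1,k}>0$, so at most one of these two rates is negative. There is thus exactly one stable set, and it contains $i$ if and only if $\Lambda_{ij}\ge0$. Apply Theorem 2. ∎

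**Proof of Corollary 3.** Since $g$ is constant, $\tilde p_j=p_j$. For $j\ne k$, put $\mathcal D:=D_{\mathrm{KL}}(P\|p_j)>0$. Hölder's and Jensen's inequalities give
$$
0\le-\log\sum_sP^\alpha p_j^{1-\alpha}\le(1-\alpha)\mathcal D.
$$
Since $\chi(1-\alpha)=\psi-\alpha$, equation (6) yields $\Lambda_{kj}\ge\min\{\alpha,\psi\}\mathcal D>0$. In the two-investor economy, $\{j\}$ is therefore not stable. This proves part 1.

The derivative of $\Lambda_{ij}$ in $\theta_i$, evaluated at $\theta_j$, is $\alpha\sum_s(P(s)-p_j(s))h(s)$. It has the sign of $\theta_k-\theta_j$.

In a concave economy, strict concavity gives $\Lambda_{j+1,j}<0$ for $k\le j<n$. For $j>k$, concavity and $\Lambda_{kj}>0$ give $\Lambda_{j-1,j}>0$. The symmetric statements hold below $k$. Thus $\{k\}$ is the only stable set, which proves part 2.

In a convex economy, the same derivative and strict convexity give $\Lambda_{n1}>0$ and $\Lambda_{1n}>0$. Thus $\{1,n\}$ is the only stable set. Theorem 2 and Corollary 1 prove part 3. ∎
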